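\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}

\title{The duration of the Learn New Secrets gossip protocol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $n$ agents holds a secret, and two agents who talk share everything they know. In the \emph{Learn New Secrets} protocol, an agent may only call someone whose secret it does not yet know. The protocol can last $\binom n2$ calls, while simulations by van Ditmarsch, Kokkinis and Stockmarr suggested that order $n\log n$ calls suffice when each call is chosen uniformly among the permitted ones. We prove that the expected duration is indeed $\Theta(n\log n)$. We also find the leading constant for a weaker goal: for a fixed small $\beta>0$, it takes $\frac12 n\log n+O(n\log\log n)$ calls on average until fewer than $n^{2-\beta}$ calls remain permitted. On an arbitrary network, and from arbitrary initial knowledge, the protocol stops after at most $n^{1+o(1)}$ calls on average. The proofs treat the protocol as a random temporal graph that deletes some of its own edges.
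\end{abstract}

\section{Introduction}

\subsection{Motivation, notation and context}

In the gossip problem, $n$ agents exchange secrets through pairwise calls until everyone knows everything. A sequence of calls is a \emph{temporal graph}: each call is an edge with a timestamp, and a secret reaches exactly those agents to whom its owner is joined by an \emph{increasing path}, that is, a path whose timestamps increase.

The simplest random protocol, known as ANY, draws each call uniformly from all pairs. The works of Moon \cite{M72}, Boyd and Steele \cite{BS79} and Haigh \cite{H81} show that its expected duration is $(\frac32+o(1))n\log n$. The protocol CO (``call once'') forbids repetitions. It was studied by van Ditmarsch and Kokkinis \cite{DK18}, and Casteigts, Raskin, Renken and Zamaraev \cite{CRRZ24} proved that it has a sharp threshold at the same value. In both protocols, the calls are chosen without regard to what the agents know.

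A basic protocol that does use this information is \emph{Learn New Secrets} (LNS), in which $x$ may call $y$ only if $x$ does not know the secret of $y$. It is a standard example in the literature on epistemic gossip (see, e.g., \cite{ADGH14,AGH16,DEPRS}). It never uses a pair twice, but some executions use all $\binom n2$ pairs. Van Ditmarsch, Kokkinis and Stockmarr \cite{DKS17} studied its expected duration under a uniform scheduler. They computed it exactly for very small $n$, and their simulations pointed to growth of order $n\log n$. A proof has remained open, and we know of no earlier subquadratic upper bound.

The obstacle is a lack of monotonicity. Knowledge forbids calls, and a forbidden call might have carried other secrets. Hence, a comparison with ANY only gives a lower bound.

Our starting point is the method of Burova, Lugosi and Perarnau \cite{BLP26} for the temporal stochastic block model, which builds on \cite{CRRZ24,BKL24}. They replace timestamps by Poisson processes, so that the growth of a reachable set is governed by a sum of exponential random variables. They then cut time into layers and join a forward reachable set to a backward one by the birthday paradox. We show that this scheme tolerates the deletions made by LNS, and that it can be made to work for all large sets of sources and targets at once. This describes the knowledge of the agents at the moment when deletions become frequent. Two potential function arguments then control the rest of the process.

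Logarithms are natural, and $L=\log n$ throughout. Asymptotic notation refers to $n\to\infty$, and \emph{whp} means with probability tending to $1$.

\subsection{Main results}

\paragraph{Formal definition of the model.} Let $V=[n]$, and identify each secret with its owner. Agent $x$ knows a set $K_x\subseteq V$, initially $\{x\}$, and we write $U_x=V\setminus K_x$. The ordered pair $(x,y)$ is \emph{permitted} if $y\in U_x$. At each step, a permitted pair $(x,y)$ is chosen uniformly at random, and the \emph{call} $x\to y$ replaces both $K_x$ and $K_y$ by $K_x\cup K_y$. We refer to $x$ as the \emph{caller} and to $y$ as the \emph{callee}. Let $N$ be the number of calls made until no pair is permitted, that is, until all agents know all secrets.

\begin{theorem}[Duration of LNS]\label{thm:main}
There is an absolute constant $C$ such that, for all $n\geq2$,
\[
\tfrac12(n-1)(\log n-1)\leq \bE[N]\leq Cn\log n .
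\]
Moreover, for every $\epsilon>0$, whp $N\geq(\frac12-\epsilon)n\log n$.
\end{theorem}

Theorem \ref{thm:main} settles the order of the duration. It does not determine the leading constant, and our value of $C$ is very large. The next result does give the constant if we only ask to reduce the number of permitted pairs by a small power of $n$. Let $N_\beta$ be the number of calls made while at least $n^{2-\beta}$ pairs are permitted.

\begin{theorem}\label{thm:partial}
For $\beta=10^{-6}$, we have $\bE[N_\beta]=\frac12n\log n+O(n\log\log n)$.
\end{theorem}

To leave fewer than $n^{2-\beta}$ pairs $(x,y)$ with $y\in U_x$, the protocol ANY needs at least $(\frac{1+\beta}2-o(1))n\log n$ calls (Remark \ref{rem:any}). Thus, for this goal, the LNS rule saves a positive fraction of the calls.

One of our lemmas needs no assumption on the state of the process. Suppose that a set of \emph{allowed} ordered pairs is given, for instance by a network, and that a pair $(x,y)$ is permitted when it is allowed and $y\in U_x$.

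\begin{proposition}\label{prop:general}
For any set of allowed pairs and any initial sets $K_x\ni x$, the expected number of calls until no pair is permitted is at most $n\exp\big(O(\sqrt{\log n\log\log n})\big)$.
\end{proposition}

The main difficulty in Theorem \ref{thm:main} is the following. A call that removes a constant fraction of $U_x$ or $U_y$ is easy to pay for, since there are only $O(n\log n)$ such calls. The expensive calls go to groups of agents who miss each other's secrets and know nearly everything else. Such a group is a fresh gossip problem, and new groups could appear at every scale. We show that a group is resolved quickly if many more agents than its members are calling it. We also show that the early history confines most other large groups to a small set of agents.

\subsection{Outline of the paper}

Section \ref{sec:first} introduces the continuous-time model and proves the lower bounds. Section \ref{sec:upper} contains the upper bounds. It relies on Theorem \ref{thm:key}, which describes the knowledge of the agents at time $\log n$ and is proved in Section \ref{sec:key}. Section \ref{sec:discussion} discusses what remains open.

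\section{First moment method}\label{sec:first}

Give each ordered pair of distinct agents an independent Poisson clock of rate $1/(2n)$. When the clock of $(x,y)$ \emph{rings}, the call $x\to y$ is made if the pair is permitted. Otherwise, the ring is \emph{suppressed}. By the memoryless property, the sequence of calls has the law defined above. Let $\cF_t$ be the history up to time $t$. Conditions on a call always refer to the state just before it.

If $\cP(t)$ is a set of pairs determined by the history before time $t$, then
\begin{equation}\label{eq:comp}
\bE\big[\#\{\text{rings, at any time $t$, of a pair in }\cP(t)\}\big]=\frac1{2n}\int_0^\infty\bE|\cP(t)|\,dt .
\end{equation}
We also use the conditional version of this identity.

Fix an interval $I$. The \emph{forward set} of $v$ in $I$ consists of $v$ and all agents that $v$ reaches by an increasing path of rings in $I$. Here, rings may be traversed in either direction, and suppressed rings count too. The \emph{backward set} of $v$ consists of the agents whose forward set contains $v$.

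\begin{lemma}\label{lem:reach}
Let $F$ be the forward or the backward set of $v$ in an interval of length $s$. Then
\begin{enumerate}[label=(\roman*)]
\item $\bP[x\in F]\leq e^s/n$ for every $x\neq v$;
\item $\bP[|F|>L^2e^s]\leq e^{1-L^2}$;
\item $\bP[|F|<d]\leq de^{-s/2}$ for every $d\leq n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By time reversal, we may consider the forward set. Its size is a birth process that jumps from $a$ to $a+1$ at rate $a(n-a)/n$. This rate is at most $a$, and it is at least $a/2$ when $a\leq n/2$. A birth process with rates $\rho a$, started from $1$, is geometric with parameter $e^{-\rho s}$ at time $s$. Taking $\rho=1$ gives (ii), and taking $\rho=1/2$ gives (iii). We also get $\bE|F|\leq e^s$, so by symmetry $\bP[x\in F]\leq(e^s-1)/(n-1)$, which implies (i).
\end{proof}

If $x$ knows $y$ at time $t$, then $x$ lies in the forward set of $y$ in $[0,t]$. Hence, by \eqref{eq:comp} and Lemma \ref{lem:reach}(i),
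\begin{equation}\label{eq:supp}
\bE[\#\{\text{rings suppressed before time }t\}]\leq e^t/2 .
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:main} and \ref{thm:partial}]
The expected number of permitted pairs at time $t$ is at least $n(n-1)(1-e^t/n)$. Integrating over $[0,L]$ and using \eqref{eq:comp} gives $\bE[N]\geq\frac12(n-1)(L-1)$. The times in $[0,L]$ with fewer than $n^{2-\beta}$ permitted pairs contribute at most $n^{1-\beta}L/2$ to this bound. Therefore, $\bE[N_\beta]\geq\frac12nL-O(n)$.

For $0<\epsilon<1$, the number of rings before time $(1-\epsilon)L$ is Poisson with mean $\frac12(1-\epsilon)(n-1)L$. By \eqref{eq:supp}, whp at most $n$ of them are suppressed. Thus, whp $N\geq(\frac12-\epsilon)nL$.
\end{proof}

\begin{remark}\label{rem:any}
In ANY, every ring is a call. Let $0<\epsilon<\beta$. By the second moment method, whp at least $\frac12n^{1-\beta+\epsilon/2}$ agents take part in no ring before time $(\beta-\epsilon/2)L$. By Lemma \ref{lem:reach}(i), each of them reaches on average $o(n)$ agents by time $(1+\beta-\epsilon)L$. Hence, whp more than $n^{2-\beta}$ pairs with $y\in U_x$ remain at that time, when about $\frac12(1+\beta-\epsilon)nL$ calls have been made.
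\end{remark}

\section{Duration of the protocol}\label{sec:upper}

The expected number of calls before time $L$ is at most $nL/2$, so we only need to count the later ones. In Sections \ref{sec:avg} and \ref{sec:few}, expectations are conditional on $\cF_L$.

\subsection{Knowledge at time $\log n$}

The next theorem says that, outside a small exceptional set, there is no large set of agents who all miss the same large set of secrets. Its proof is deferred to Section \ref{sec:key}.

\begin{theorem}\label{thm:key}
Let $n$ be sufficiently large and let $L^3\leq R\leq n^{1/30}$. There is an $\cF_L$-measurable set $S(R)\subseteq V$, with $\bE|S(R)|\leq n/R$, that has the following property. For all $B,G\subseteq V\setminus S(R)$ with $|B|,|G|\geq R^{30}$, some agent in $B$ knows some secret in $G$ at time $L$.
\end{theorem}

For $t\geq L$, let $B_x=B_x(t)$ consist of $x$ and all agents that reach $x$ by an increasing path of \emph{calls} in $(L,t]$. A call $x\to y$ replaces both $B_x$ and $B_y$ by their union, and
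\begin{equation}\label{eq:anc}
K_x(t)=\bigcup_{b\in B_x(t)}K_b(L).
\end{equation}
By Theorem \ref{thm:key}, an agent who misses many non-exceptional secrets has few non-exceptional agents in $B_x$. We first show that such agents make few calls.

\subsection{Averaging along calls}\label{sec:avg}

The sizes of the sets $B_x$ are a poor measure of progress, since the two sets merged by a call may nearly coincide. Instead, we run a weighted averaging process along the calls and follow its entropy. The averaging process is surveyed in \cite{AL12}, and its entropy is used as a potential in \cite{MSW24}.

\begin{lemma}\label{lem:avg}
Let $T\subseteq\Omega\subseteq V$ be $\cF_L$-measurable, and let $\kappa\geq2$ and $M\geq1$. The expected number of calls $x\to y$ after time $L$ such that
\begin{equation}\label{eq:avgcond}
x\in\Omega,\qquad y\in T,\qquad |B_x\cap\Omega|\leq M,\qquad |U_x\cap T|\geq2\kappa M
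\end{equation}
is at most $4(n+\kappa|T|)\log(\kappa M)/\log\kappa$.
\end{lemma}

\begin{proof}
Set $\pi_v=\kappa$ for $v\in T$, and $\pi_v=1$ for $v\in\Omega\setminus T$. Each $v\in\Omega$ holds a probability vector $p_v$ on $\Omega$, which at time $L$ is the point mass at $v$. At a call between $x,y\in\Omega$, replace both $p_x$ and $p_y$ by
\[
p=\frac{\pi_xp_x+\pi_yp_y}{\pi_x+\pi_y}.
\]
Other calls do not change the vectors. At all times, $p_v$ is supported on $B_v\cap\Omega$, and
\begin{equation}\label{eq:column}
\sum_{v\in\Omega}\pi_vp_v(b)=\pi_b\leq\kappa\qquad\text{for all }b\in\Omega .
\end{equation}

Let $H$ denote entropy and $D$ relative entropy. Put $h=\log(\kappa M)$ and
\[
\Phi=\sum_{v\in\Omega}\pi_v\min\{H(p_v),h\},\qquad\text{so that}\qquad 0\leq\Phi\leq(n+\kappa|T|)h .
\]
At a call between $x,y\in\Omega$, we have the identity
\[
(\pi_x+\pi_y)H(p)-\pi_xH(p_x)-\pi_yH(p_y)=\pi_xD(p_x\|p)+\pi_yD(p_y\|p).
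\]
If $H(p)\leq h$, it follows that $\Phi$ increases by at least $\pi_xD(p_x\|p)$. If $H(p)>h$, then $\Phi$ increases by at least $\max\{h-H(p_x),0\}$. In particular, $\Phi$ never decreases.

Now suppose that $x$ satisfies the conditions in \eqref{eq:avgcond}, and let $Z$ be the support of $p_x$. Since $|Z|\leq M$, we have $h-H(p_x)\geq\log\kappa$. Say that $y\in T$ is \emph{far} from $x$ if $p_y(Z)\leq1/\kappa$. By \eqref{eq:column}, $\sum_{y\in T}\kappa p_y(Z)\leq\kappa M$, so at most $\kappa M$ agents of $T$ are not far. Hence, at least half of $U_x\cap T$ is far from $x$.

For a far callee, $p(Z)\leq(\pi_x+1)/(\pi_x+\kappa)$, and therefore
\[
\pi_xD(p_x\|p)\geq\pi_x\log\frac1{p(Z)}\geq\pi_x\log\frac{\pi_x+\kappa}{\pi_x+1}\geq\frac12\log\kappa .
\]
The last step uses $(\kappa+1)/2\geq\sqrt\kappa$ when $\pi_x=1$, and $\kappa\log(4/3)\geq\frac12\log\kappa$ when $\pi_x=\kappa$. Thus, at most $2(n+\kappa|T|)h/\log\kappa$ calls satisfy \eqref{eq:avgcond} and have a far callee. By \eqref{eq:comp}, the expected number of all calls satisfying \eqref{eq:avgcond} is at most twice this bound.
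\end{proof}

\subsection{Increasing cycles}

A cycle of rings that occur in the right order cannot consist of calls only, because the last caller would already know the secret of its callee. We combine this observation with the girth bound familiar from greedy spanners \cite{ADDJS93}.

\begin{lemma}\label{lem:cycle}
Let $\ell\geq1$ be an integer and let $c_\ell=1/(8\ell\,(4\ell)!)$. Condition on $\cF_t$. Let $X,G\subseteq V$, let $P\subseteq X\times G$ be a set of pairs that are permitted at time $t$, and suppose that $\Delta>0$ satisfies
\[
\mu:=\frac{|P|\Delta}{2n}\geq2|X|+8|G|^{1+1/\ell}.
\]
Then the expected number of pairs in $P$ that are no longer permitted at time $t+\Delta$ is at least $c_\ell|P|$.
\end{lemma}

\begin{proof}
Write $g=|G|$. A multigraph on $g$ vertices with more than $2g^{1+1/\ell}$ edges has a cycle of length at most $2\ell$, where loops and double edges count as cycles. Indeed, it has a subgraph of minimum degree greater than $2g^{1/\ell}\geq g^{1/\ell}+1$. Without such a cycle, a breadth-first search to depth $\ell$ in this subgraph would find more than $g$ vertices.

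Reveal how many times each pair of $P$ rings in $(t,t+\Delta]$, but not when. The total number $Z$ of these rings has mean $\mu$, and their times are conditionally independent and uniform. For each $x\in X$, group the rings with first coordinate $x$ into couples, leaving at most one over. View a couple of rings $(x,y),(x,z)$ as an edge $yz$. This gives a multigraph on $G$ with at least $(Z-|X|)/2$ edges. Removing short cycles greedily, we find at least
\[
\frac{Z-|X|-4g^{1+1/\ell}}{4\ell}
\]
edge-disjoint cycles of length at most $2\ell$. The expectation of this quantity is at least $\mu/(8\ell)$.

A cycle of length $j$ corresponds to $2j$ distinct rings
\[
(x_1,y_1),\ (x_1,y_2),\ (x_2,y_2),\ (x_2,y_3),\ \ldots,\ (x_j,y_j),\ (x_j,y_1).
\]
With probability $1/(2j)!\geq1/(4\ell)!$, they occur in this order. In that case, one of them is suppressed: if the first $2j-1$ are calls, then they carry the secret $y_1$ to $x_j$ before the last ring. Hence, the expected number of suppressed rings of $P$ in $(t,t+\Delta]$ is at least $c_\ell\mu$.

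Let $Q$ be the number of pairs in $P$ that are not permitted at time $t+\Delta$. A pair never becomes permitted again, so by \eqref{eq:comp} the same expectation is at most $\bE[Q]\Delta/(2n)$. Thus, $\bE[Q]\geq c_\ell|P|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Lemma \ref{lem:cycle} and its proof are valid for any allowed pairs and any initial state. Put $\mu=10n^{1+1/\ell}$ and divide time into stages. A stage that begins with a nonempty set $P$ of permitted pairs lasts for time $2n\mu/|P|$. Given the past, it contains on average at most $\mu$ calls.

If $Q$ pairs cease to be permitted during the stage, then $\log(1+|P|)$ decreases by at least $Q/(2|P|)$. By Lemma \ref{lem:cycle} with $X=G=V$, the expected decrease is at least $c_\ell/2$. The expected number of stages is therefore at most $2\log(1+n^2)/c_\ell$, and the expected number of calls is at most $\mu$ times this. Take $\ell=\lceil\sqrt{L/\log L}\,\rceil$.
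\end{proof}

\subsection{Agents who miss few secrets}\label{sec:few}

Applying Lemma \ref{lem:cycle} to all agents at once loses a factor $n^{1/\ell}$. We now apply it inside the groups described in the introduction. The loss then depends only on the size of the groups, and it is charged to the callees alone.

\begin{lemma}\label{lem:few}
For every integer $k\geq1$ there is a constant $C_k$ with the following property. Let $T\subseteq V$ be $\cF_L$-measurable and let $u\geq2$. The expected number of calls $x\to y$ after time $L$ with $y\in T$ and $|U_x\cap T|\leq u$ is at most
\[
C_k\big(n\log u+|T|u^{1/k}\big).
\]
\end{lemma}

\begin{proof}
Write $W_v=U_v\cap T$. Say that $y\in W_x$ is a \emph{twin} of $x$ if $|W_x\triangle W_y|\leq|W_x|/10$. Say that $x$ is \emph{stalled} if $W_x\neq\emptyset$ and at least $9/10$ of the elements of $W_x$ are twins of $x$. We only count calls $x\to y$ with $y\in T$ and $|W_x|\leq u$.

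\emph{Callers who are not stalled.} Suppose that the callee $y$ is not a twin of $x$. Let $a=|W_x|$ and $b=|W_x\cap W_y|$. Since $y\in W_x\setminus W_y$, we have $1+b\leq a$. One of $|W_x|,|W_y|$ exceeds $b+a/20$ before the call, and both equal $b$ after it. As $b+a/20\leq2u$, the non-increasing quantity
\[
\sum_{v\in V}\log\big(1+\min\{|W_v|,2u\}\big)
\]
decreases by at least $\log(21/20)$. So there are $O(n\log u)$ calls to non-twins. If $x$ is not stalled, more than a tenth of $W_x$ consists of non-twins. By \eqref{eq:comp}, agents who are not stalled make $O(n\log u)$ calls on average.

\emph{The structure of stalled agents.} Fix a power of two $m\leq u$ and a time $t\geq L$. Let $X$ be the set of stalled agents with $m\leq|W_x|<2m$. Choose a maximal family $x_1,x_2,\ldots\in X$ whose sets of twins $G_1,G_2,\ldots\subseteq T$ are pairwise disjoint. Then $0.9m\leq|G_i|\leq2m$. By maximality, we can partition $X$ into sets $X_1,X_2,\ldots$ so that each $x\in X_i$ shares a twin with $x_i$.

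For $x\in X_i$, the triangle inequality gives $|W_x\triangle W_{x_i}|\leq0.4m$. For $y\in G_i$, we have $|W_y\triangle W_{x_i}|\leq0.2m$. Since $G_i\subseteq W_{x_i}$, it follows that
\begin{equation}\label{eq:piece}
|W_v\cap G_i|\geq m/2\quad\text{and}\quad|W_v|\leq3m\qquad\text{for all }v\in X_i\cup G_i .
\end{equation}
Put $\ell=2k$ and $\alpha=1/\ell$. Call the index $i$ \emph{large} if $|X_i|\geq m^{1+\alpha}$, and \emph{small} otherwise. Let $Y(t)$ and $Y'(t)$ be the sums of $|X_i|$ over the large and the small indices, respectively.

For $A\subseteq V$, define $\Psi_A(t)=\sum_{v\in A}\min\{|W_v(t)|,3m\}$. This is non-negative and non-increasing, so for every $\Delta>0$,
\begin{equation}\label{eq:tele}
\int_L^\infty\big(\Psi_A(t)-\Psi_A(t+\Delta)\big)\,dt\leq3m|A|\Delta .
\end{equation}

\emph{Large indices.} Let $\Delta=200n/m$. For large $i$, let $P$ be the set of permitted pairs in $X_i\times G_i$. By \eqref{eq:piece}, $|P|\geq|X_i|m/2$. Therefore,
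\[
\frac{|P|\Delta}{2n}\geq50|X_i|\geq2|X_i|+8|G_i|^{1+\alpha},
\]
and Lemma \ref{lem:cycle} applies. By the second inequality in \eqref{eq:piece}, each pair of $P$ that ceases to be permitted lowers $\Psi_V$ by one. Summing over the large indices, we obtain
\[
\bE[\Psi_V(t)-\Psi_V(t+\Delta)\mid\cF_t]\geq\tfrac12c_\ell\,m\,Y(t).
\]
Together with \eqref{eq:tele}, this gives $\int_L^\infty\bE[Y(t)]\,dt\leq1200n^2/(c_\ell m)$.

\emph{Small indices.} Let $\Delta'=300m^{\alpha}n/m$. For small $i$, let $P$ be the set of permitted pairs in $G_i\times G_i$. By \eqref{eq:piece}, $|P|\geq m^2/4$. Therefore,
\[
\frac{|P|\Delta'}{2n}\geq36m^{1+\alpha}\geq2|G_i|+8|G_i|^{1+\alpha},
\]
and Lemma \ref{lem:cycle} applies again. The sets $G_i$ are disjoint subsets of $T$, and there are at least $Y'(t)/m^{1+\alpha}$ small indices. Hence,
\[
\bE[\Psi_T(t)-\Psi_T(t+\Delta')\mid\cF_t]\geq\tfrac14c_\ell\,m^{1-\alpha}\,Y'(t).
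\]
By \eqref{eq:tele}, $\int_L^\infty\bE[Y'(t)]\,dt\leq3600\,m^{2\alpha}n|T|/(c_\ell m)$.

Each agent of $X$ calls $T$ at rate at most $m/n$. So the stalled agents with $m\leq|W_x|<2m$ make on average at most $3600(n+|T|m^{1/k})/c_\ell$ calls to $T$. Summing over the powers of two $m\leq u$ completes the proof.
\end{proof}

\subsection{Proof of the upper bounds in Theorems \ref{thm:main} and \ref{thm:partial}}

Since $N\leq\binom n2$, we may assume that $n$ is large. We split the callees into tiers, so that a tier in which agents can miss many secrets is correspondingly small.

Set $R_0=2$, $R_1=L^3$, and $R_{j+1}=R_j^{30}$ for $j\geq1$. Let $J$ be the largest index with $R_{J+2}\leq n^{1/3}$. Then $1\leq J=O(\log L)$ and
\begin{equation}\label{eq:RJ}
R_J>n^{1/81000}.
\end{equation}
With $S(R)$ as in Theorem \ref{thm:key}, define
\[
S_0=V,\qquad S_j=\bigcup_{i=j}^{J+1}S(R_i)\quad(1\leq j\leq J+1).
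\]
These sets are decreasing, and $\bE|S_j|\leq2n/R_j$ for all $j\geq0$. Partition $V$ into the tiers $T_j=S_j\setminus S_{j+1}$ for $0\leq j<J$, and $T_J=S_J$. Put $u_j=2R_jR_{j+3}$ for $j<J$, and $u_J=n$.

A permitted pair $(x,y)$ with $y\in T_j$ is \emph{wide} if $|U_x\cap T_j|>u_j$, and \emph{narrow} otherwise. We use the same words for calls. Note that no pair with $y\in T_J$ is wide.

\paragraph{Wide calls.} We claim that
\begin{equation}\label{eq:wide}
\bE[\#\{\text{wide calls after time }L\}]=O(n\log L).
\end{equation}
Fix $j<J$ and consider a wide call $x\to y$ with $y\in T_j$. The set $U_x\cap T_j$ has more than $R_{j+3}$ elements and avoids $S_{j+1}\supseteq S_{j+2}$. By \eqref{eq:anc}, no agent of $B_x$ knew any of these secrets at time $L$. Applying Theorem \ref{thm:key} with $R_{j+1}$ and with $R_{j+2}$, we get
\begin{equation}\label{eq:smallB}
|B_x\setminus S_{j+1}|<R_{j+2}\qquad\text{and}\qquad|B_x\setminus S_{j+2}|<R_{j+3}.
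\end{equation}

Suppose first that $x\in S_{j+2}$. Before the call, $y\notin B_x$, since otherwise $x$ would know $y$. So the call adds a new element to $B_x\setminus S_{j+1}$. By \eqref{eq:smallB}, $x$ makes at most $R_{j+2}$ such calls. The expected total over these callers is at most $R_{j+2}\,\bE|S_{j+2}|\leq2n$.

Suppose now that $x\notin S_{j+2}$. By \eqref{eq:smallB}, the call satisfies \eqref{eq:avgcond} with $\Omega=V\setminus S_{j+2}$, $T=T_j$, $\kappa=R_j$ and $M=R_{j+3}$. Since $R_j\,\bE|T_j|\leq2n$, Lemma \ref{lem:avg} bounds the expected number of these calls by
\[
12n\,\frac{\log(R_jR_{j+3})}{\log R_j}.
\]
This is $O(n\log L)$ for $j=0$, and $O(n)$ for $j\geq1$. Summing over $j<J$ proves \eqref{eq:wide}.

\paragraph{Narrow calls and Theorem \ref{thm:main}.} Apply Lemma \ref{lem:few} to each tier with $k=10^5$. The expected number of narrow calls after time $L$ is at most
\[
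C_k\sum_{j=0}^J\Big(n\log u_j+\frac{2n}{R_j}\,u_j^{1/k}\Big).
\]
The numbers $\log R_j$ grow geometrically and $R_{J+2}\leq n$, so $\sum_j\log u_j=O(L)$. Next, $u_0=4L^{2700}$, so $u_0^{1/k}\leq L$. For $1\leq j<J$, we have $u_j=2R_j^{27001}$, so $u_j^{1/k}\leq R_j$. By \eqref{eq:RJ}, the last inequality also holds for $j=J$. The displayed sum is therefore $O(nL)$. Adding \eqref{eq:wide} and the calls before time $L$ gives $\bE[N]=O(n\log n)$. \qed

\paragraph{Theorem \ref{thm:partial}.} Consider the $\cF_L$-measurable event that $|S_J|\leq n^{1-2\beta}$. On this event, at any time after $L$, the number of narrow pairs is at most
\[
n|S_J|+n\sum_{j<J}u_j\leq n^{2-2\beta}+2Jn^{5/3}\leq\tfrac12n^{2-\beta}.
\]
So while at least $n^{2-\beta}$ pairs are permitted, at least half of them are wide. By \eqref{eq:comp} and \eqref{eq:wide}, the calls after time $L$ contribute $O(n\log L)$ to $\bE[N_\beta]$ on this event.

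By Markov's inequality and \eqref{eq:RJ}, the event fails with probability at most $n^{-\beta}$. Given $\cF_L$, the expected number of remaining calls is always at most $n^{1+o(1)}$, by Proposition \ref{prop:general}. The failure event thus contributes $o(n)$. Adding the calls before time $L$ gives $\bE[N_\beta]\leq\frac12nL+O(n\log L)$. \qed

\section{Proof of Theorem \ref{thm:key}}\label{sec:key}

We use the layering scheme of \cite{BLP26} with three layers. The two outer layers give each typical agent about $L^2$ representatives, which is what makes a union bound over sets of agents possible. In the middle layer, we follow the growth of a reachable set in the protocol itself. Set
\[
d=\lceil L^2\rceil,\quad m=\lceil R^{16}\rceil,\quad t_1=4\log R,\quad t_2=L-12\log R,\quad t_3=L-8\log R .
\]
Let $X_v$ be the forward set of $v$ in $[0,t_1]$, and let $Y_v$ be its backward set in $[t_2,t_3]$. Both intervals have length $4\log R$.

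Let $\cE$ be the event that all forward and backward sets in these two intervals have size at most $R^5$, and that all those in $[0,t_3]$ have size at most $n/R^7$. Since $R\geq L^3$, Lemma \ref{lem:reach}(ii) gives $\bP[\cE^c]\leq6ne^{1-L^2}$. On $\cE$, every agent belongs to at most $R^5$ of the sets $X_v$, and to at most $R^5$ of the sets $Y_v$.

Call $v$ \emph{bad} if $|X_v|<d$, if $|Y_v|<d$, or if $X_v\cup Y_v$ contains an endpoint of a ring suppressed before time $t_3$. By \eqref{eq:supp}, the expected number of such endpoints is at most $n/R^8$. Using Lemma \ref{lem:reach}(iii), we obtain
\begin{equation}\label{eq:bad}
\bE\big[\#\{\text{bad agents}\}\,\mathbf 1_\cE\big]\leq\frac{2nd}{R^2}+\frac{2n}{R^3}\leq\frac n{2R}.
\end{equation}

For sets $G',B'\subseteq V$ of size $m$, let $A(t)$ be the set of agents who know at least one secret of $G'$ at time $t$, and let $Y=\bigcup_{b\in B'}Y_b$. Define the event
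\[
\cB(G',B')=\big\{|A(t_1)|\geq md,\quad|Y|\geq md,\quad A(t_2)\cap Y=\emptyset\big\}.
\]

\begin{lemma}\label{lem:meet}
For fixed $G'$ and $B'$, we have $\bP[\cB(G',B')\cap\cE]\leq e^{-md}+2^{-m(d-1)}$.
\end{lemma}

\begin{proof}
We first show that $A$ is very likely to grow to size $n/2$ during $[t_1,t_2]$. Consider the process for as long as each agent knows at most $n/R^7$ secrets and each secret is known by at most $n/R^7$ agents. On $\cE$, this holds up to time $t_3$. When $|A|=a<n/2$, at least $2a(n-a-n/R^7)$ permitted pairs have exactly one end in $A$. So $|A|$ increases by one at rate at least
\[
r_a=a\Big(1-\frac an-\frac1{R^7}\Big)\geq\frac a3 .
\]
Let $\Sigma$ be a sum of independent exponential random variables with rates $r_a$, for $md\leq a<n/2$. By stochastic domination,
\begin{equation}\label{eq:dom}
\bP\big[\cE,\ |A(t_1)|\geq md,\ |A(t_2)|<n/2\big]\leq\bP[\Sigma>t_2-t_1].
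\end{equation}

We bound the right-hand side by the usual exponential moment argument, in the spirit of \cite{J99}. Since $1/(1-x)\leq1+3x$ on $[0,2/3]$, and $t_2-t_1=L-16\log R$,
\[
\bE[\Sigma]\leq\sum_{md\leq a<n/2}\frac1a\Big(1+\frac{3a}n+\frac3{R^7}\Big)\leq\log\frac n{md}+2\leq t_2-t_1-\log d+2 .
\]
Take $\lambda=md/6$. Then $\lambda/r_a\leq1/2$, and $\sum_a(\lambda/r_a)^2\leq18\lambda^2/(md)=3\lambda$. As $-\log(1-x)\leq x+x^2$ on $[0,1/2]$, we get $\bE[e^{\lambda\Sigma}]\leq\exp(\lambda\bE[\Sigma]+3\lambda)$. Hence, for large $n$, the probability in \eqref{eq:dom} is at most
\[
\exp\big(-\lambda(\log d-5)\big)\leq e^{-md}.
\]

Now condition on $\cF_{t_2}$, and suppose that $|A(t_2)|\geq n/2$. Since $B'\subseteq Y$, we may assume that $A(t_2)$ is disjoint from $B'$. The set $Y$ depends only on the rings in $[t_2,t_3]$, whether suppressed or not, so it is independent of $\cF_{t_2}$. By symmetry, given its size, $Y\setminus B'$ is a uniformly random subset of $V\setminus B'$. If $|Y|\geq md$, this subset has at least $m(d-1)$ elements. It then avoids $A(t_2)$ with probability at most $2^{-m(d-1)}$.
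\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
If $\cE$ holds and none of the events $\cB(G',B')$ occurs, let $S(R)$ be the set of bad agents. Otherwise, let $S(R)=V$. This set is $\cF_L$-measurable. By Lemma \ref{lem:meet} and the union bound, the second case has probability at most
\[
6ne^{1-L^2}+n^{2m}\big(e^{-md}+2^{-m(d-1)}\big)\leq n^{-2}.
\]
Together with \eqref{eq:bad}, this gives $\bE|S(R)|\leq n/R$.

Let $B,G\subseteq V\setminus S(R)$ have size at least $R^{30}$. Then we are in the first case. Each set $X_z$ meets at most $R^{10}$ of the sets $X_v$, itself included. So we can greedily choose $G'\subseteq G$ of size $m$ such that the sets $X_z$, $z\in G'$, are pairwise disjoint. In the same way, choose $B'\subseteq B$ of size $m$ such that the sets $Y_b$, $b\in B'$, are pairwise disjoint.

No agent of $B'\cup G'$ is bad. In particular, $|Y|\geq md$. Moreover, an increasing path of rings that starts at $z\in G'$ during $[0,t_1]$ stays inside $X_z$, so all its rings are calls. Hence $X_z\subseteq A(t_1)$ for every $z\in G'$, and $|A(t_1)|\geq md$.

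Since $\cB(G',B')$ does not occur, there are $b\in B'$ and $v\in A(t_2)\cap Y_b$. An increasing path of rings from $v$ to $b$ during $[t_2,t_3]$ stays inside $Y_b$, so it also consists of calls. It brings a secret of $G'$ to $b$ by time $t_3\leq L$.
\end{proof}

\section{Discussion}\label{discussion}\label{sec:discussion}

\subsection{Variations of the model}

\paragraph{Other networks and initial states.} The proofs of Lemmas \ref{lem:avg}, \ref{lem:cycle} and \ref{lem:few} make no assumption on the knowledge at time $L$. The initial condition $K_x=\{x\}$ enters the upper bounds only through Theorem \ref{thm:key}. On a general network, we only have Proposition \ref{prop:general}. There, the protocol may stop before all secrets are shared.

\paragraph{Other schedulers.} We have chosen each call uniformly among the permitted pairs. One could instead choose a uniformly random agent who is able to call, and then a uniformly random callee for that agent. This gives a different process, which our proof does not cover.

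\subsection{Related open problems}

\begin{enumerate}
\item \emph{The leading constant.} We conjecture that $\bE[N]\sim\frac12n\log n$, which would make LNS three times as fast as ANY and CO. Theorem \ref{thm:partial} supports this. Heuristically, the owner of a rare secret is called so often that it knows much more than its callers, and each late call should remove almost all of $U_x$. A proof would have to exclude states in which the sets $U_x$ are nested, since in such states a call appears to remove only a constant fraction.

\item \emph{Arbitrary initial knowledge.} When all pairs are allowed, does the bound $O(n\log n)$ hold from every initial state? On a general network, can the bound of Proposition \ref{prop:general} be improved to $n(\log n)^{O(1)}$?

\item \emph{Communities.} Suppose that the clock rates depend on the types of the two agents, as in \cite{BLP26}. It is natural to expect that the constant in Theorem \ref{thm:partial} is then governed by the largest eigenvalue of the matrix of mean contact rates.
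\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AL12} D. Aldous and D. Lanoue. A lecture on the averaging process. \emph{Probability Surveys} 9, 2012.

\bibitem{ADDJS93} I. Alth\"ofer, G. Das, D. Dobkin, D. Joseph and J. Soares. On sparse spanners of weighted graphs. \emph{Discrete \& Computational Geometry} 9, 1993.

\bibitem{AGH16} K. R. Apt, D. Grossi and W. van der Hoek. Epistemic protocols for distributed gossiping. arXiv:1606.07516, 2016.

\bibitem{ADGH14} M. Attamah, H. van Ditmarsch, D. Grossi and W. van der Hoek. Knowledge and gossip. In \emph{Proceedings of ECAI}, 2014.

\bibitem{BS79} D. W. Boyd and J. M. Steele. Random exchanges of information. \emph{Journal of Applied Probability} 16, 1979.

\bibitem{BKL24} N. Broutin, N. Kam\v{c}ev and G. Lugosi. Increasing paths in random temporal graphs. \emph{Annals of Applied Probability} 34, 2024.

\bibitem{BLP26} S. Burova, G. Lugosi and G. Perarnau. The temporal stochastic block model. arXiv:2606.09488, 2026.

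\bibitem{CRRZ24} A. Casteigts, M. Raskin, M. Renken and V. Zamaraev. Sharp thresholds in random simple temporal graphs. \emph{SIAM Journal on Computing} 53(2):346--388, 2024.

\bibitem{DEPRS} H. van Ditmarsch, J. van Eijck, P. Pardo, R. Ramezanian and F. Schwarzentruber. Dynamic gossip. arXiv:1511.00867, 2015.

\bibitem{DK18} H. van Ditmarsch and I. Kokkinis. The expected duration of sequential gossiping. In \emph{Proceedings of EUMAS 2017}, Springer, 2018.

\bibitem{DKS17} H. van Ditmarsch, I. Kokkinis and A. Stockmarr. Reachability and expectation in gossiping. In \emph{Proceedings of PRIMA}, Springer, 2017.

\bibitem{H81} J. Haigh. Random exchanges of information. \emph{Journal of Applied Probability} 18, 1981.

\bibitem{J99} S. Janson. One, two and three times $\log n/n$ for paths in a complete graph with random weights. \emph{Combinatorics, Probability and Computing} 8, 1999.

\bibitem{M72} J. W. Moon. Random exchanges of information. \emph{Nieuw Archief voor Wiskunde} 20, 1972.

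\bibitem{MSW24} R. Movassagh, M. Szegedy and G. Wang. Repeated averages on graphs. \emph{Annals of Applied Probability} 34, 2024.

\end{thebibliography}

\end{document}
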